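\documentclass[prd,aps,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\mean}[1]{\langle#1\rangle}
\begin{document}

\title{Macronovae from binary neutron star mergers:\\
Effect of the mass-ratio for ejecta of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Unequal-mass neutron star binaries eject flat, one-sided tidal tails. The finding that their macronovae are later and brighter than those of equal-mass binaries was obtained from a spherical estimate and a wedge model. We replace these estimates by inequalities that hold, in the diffusion approximation, for every three-dimensional density distribution. The controlling time is $t_*=(\sqrt3\,\kappa N\sigma/c)^{1/2}$, where $\kappa$ bounds the opacity, $N$ is an rms column density in velocity space and $\sigma$ is a velocity dispersion. For a heating rate $Q\propto t^{-1.3}$, the bolometric luminosity obeys $-0.74\,t_*^2/t^2\le L/Q-1\le1.37\,t_*^2/t^2$ at all times and has no maximum after $1.54\,t_*$. A computable shape coefficient improves these constants, down to $0.11$ in the lower bound and $0.75$ for the last maximum. The improved values are optimal to within $8\%$ and $5\%$. We also obtain the exact mean diffusion time of all ellipsoidally stratified ejecta and of all ejecta in the thin limit, bounds for each viewing angle, and an integrated bound for temperature-dependent opacities. For tidal tails the delay is set by column density times thickness, so it need not grow with the ejecta mass.
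\end{abstract}
\maketitle

\section{Introduction}

The matter ejected by a binary neutron star (BNS) merger is heated by r-process decays and shines as a macronova, or kilonova. Its brightness and duration depend on the mass-ratio $q\ge1$, which makes them a useful complement to the gravitational-wave signal.

Dietrich et al.~\cite{D} simulated mergers up to $q\simeq2$. For stiff equations of state they found an ejecta mass that rises almost linearly with $q$. They concluded that the macronova peak is then delayed by several days and is up to four times brighter. Later simulations confirmed the massive tidal ejecta~\cite{Ber} and reached $q\simeq2.6$~\cite{Cor}.

The peak in Ref.~\cite{D} was computed from the spherical estimate~\cite{Gro}
\begin{equation}
t_{\rm peak}=\Big(\frac{\kappa M}{4\pi c\,v_{\rm ej}}\Big)^{1/2},\qquad L_{\rm peak}=Q(t_{\rm peak}),
\label{eq:G}
\end{equation}
with ejecta mass $M$, opacity $\kappa$ and heating rate $Q$. However, increasing $q$ also turns the outflow into a thin crescent, and anisotropy changes the diffusion time~\cite{Kyu}.

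Three approaches to this problem exist.
i) Radiative transfer codes treat realistic shapes and opacities, one configuration at a time~\cite{DK,Kor,Col}.
ii) Semi-analytic models prescribe a wedge or treat directions independently~\cite{Kaw,DU,Zhu,xkn}, and are checked against such codes.
iii) The diffusion equation can be solved for special configurations~\cite{Arn,PE,KK}. The most recent solutions cover displaced sources and oblate spheroids of uniform density~\cite{BK}.
The integral relation of Ref.~\cite{Katz} holds in any geometry but does not fix the time scale, and the peak relation of Ref.~\cite{KhK} needs a calibrated parameter. We know of no pointwise bound on the light curve, or on its peak time, for general ejecta.

In this work we derive such bounds. They need only integrals over one snapshot of the ejecta. We use the static form of the diffusion equation from Ref.~\cite{KK} and two classical tools. One is Thomson's principle, which bounds torsional rigidity by moments of inertia~\cite{DW,PS}, also for nonhomogeneous bars~\cite{Ecs}. The other is the hypercircle identity~\cite{PrS}. The new step is to bound the total variation of the mode weights of the light curve. These weights have no definite sign when the density is not uniform, and a bound on their total variation controls both $L$ and its derivative.

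Section~\ref{sec:meth} defines the model and the diagnostics, which Sec.~\ref{sec:conf} evaluates for reference configurations. Section~\ref{sec:dyn} treats the photon diffusion. Section~\ref{sec:EM} gives the light-curve bounds and the effect of $q$, and Sec.~\ref{sec:sum} summarizes. Appendix~\ref{sec:acc} certifies the numerical constants.

We use cgs units. A mass-weighted average is written $\mean{\cdot}$ and the $L^2$ product is written $\mean{\cdot,\cdot}$.

\section{Methods}
\label{sec:meth}

\subsection{Transport model}

We assume nonrelativistic homologous expansion. The density is $\rho=f(\mathbf v)/t^3$, where $\mathbf v=\mathbf x/t$ ranges over a bounded open set $\Omega$ of any shape. Radiation diffuses with opacity $\kappa(\mathbf v)$, and its energy density $e$ vanishes on $\partial\Omega$. The heating per unit volume is $Q(t)g(\mathbf v)/t^3$, with $g\ge0$, $g\in L^2$ and $\int g\,d^3v=1$. The initial heat is neglected.

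Define
\begin{equation}
s=t^2/2,\qquad U=t^4e,\qquad w=3\kappa f/c .
\end{equation}
We take $w$ to lie between two positive constants. These constants enter no result, so cavities and clumps of any contrast are allowed. The diffusion equation, including adiabatic losses, becomes~\cite{KK}
\begin{equation}
\partial_sU=-AU+Qg,\qquad A=-\nabla\cdot(w^{-1}\nabla),
\label{eq:U}
\end{equation}
with $U=0$ at $s=0$. The quantity $W=\int U\,d^3v$ is $t$ times the trapped energy, and the bolometric luminosity is $L=Q-dW/ds$.

The operator $A$ has orthonormal Dirichlet eigenfunctions $u_n$ with eigenvalues $\lambda_n>0$. Set
\begin{equation}
\nu_n=\mean{1,u_n}\mean{u_n,g},\qquad \mu_n=\nu_n/\lambda_n .
\end{equation}
By Parseval's identity $\sum\nu_n=1$, and the sum converges absolutely. Solving Eq.~\eqref{eq:U} mode by mode gives
\begin{equation}
L=\sum_n\nu_nL_{\lambda_n},\quad
L_\lambda(s)=\lambda\int_0^s\!Q(s')e^{-\lambda(s-s')}ds' .
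\label{eq:L}
\end{equation}
Each $L_\lambda$ is a one-zone light curve~\cite{Arn} and obeys $dL_\lambda/ds=\lambda(Q-L_\lambda)$. In general neither $\lambda_n$ nor $\nu_n$ is known explicitly.

\subsection{Ejecta analysis}

\paragraph*{Time scale and shape coefficient:}
Fix a bounded function $\bar w\ge w$. For vector fields write $(\mathbf X,\mathbf Y)=\int\bar w\,\mathbf X\cdot\mathbf Y\,d^3v$, with norm $\|\cdot\|$. Choose any square-integrable fields with
\begin{equation}
\nabla\cdot\mathbf J=g,\qquad\nabla\cdot\mathbf K=1,\qquad(\mathbf J,\mathbf K)\ge0 ,
\end{equation}
where the divergences are weak and no boundary condition is imposed. Define
\begin{equation}
\tau_*=\|\mathbf J\|\,\|\mathbf K\|,\quad t_*=\sqrt{2\tau_*},\quad
r=\frac{(\mathbf J,\mathbf K)}{\tau_*}\in[0,1].
\label{eq:def}
\end{equation}
All bounds below hold for every such choice. We now give an explicit one.

\paragraph*{One direction:}
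Let the heating follow the mass, $g=f/M$. Let $\kappa\le\bar\kappa$ with $\bar\kappa$ constant, and take $\bar w=kf$ with $k=3\bar\kappa/c$. Each point lies on a \emph{chord}, that is, a maximal segment in $\Omega$ parallel to the axis $\mathbf e_i$. For this chord define:
\begin{itemize}
\item the column $\Sigma_i=\int f\,dv_i$, and the part $m_i$ of it that lies below the point;
\item the mass centroid $\bar v_i$;
\item the mean $\Delta_i$ of $|v_i-v_i'|$ over pairs of its mass elements.
\end{itemize}
The fields
\begin{equation}
\mathbf J_i=\frac{m_i-\Sigma_i/2}{M}\,\mathbf e_i,\qquad
\mathbf K_i=(v_i-\bar v_i)\,\mathbf e_i
\end{equation}
have the required divergences, as integration by parts along each chord shows. Put
\begin{equation}
N_i^2=\mean{\Sigma_i^2},\qquad\sigma_i^2=\mean{(v_i-\bar v_i)^2}.
\end{equation}
The dispersion $\sigma_i$ is at most the ordinary standard deviation of $v_i$.

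On a chord, $m_i/\Sigma_i$ is uniformly distributed by mass. Also, $2m_i/\Sigma_i-1$ is the mean of ${\rm sgn}(v_i-v_i')$ over $v_i'$. Therefore
\begin{gather}
\|\mathbf J_i\|^2=\frac{kN_i^2}{12M},\qquad\|\mathbf K_i\|^2=kM\sigma_i^2,\nonumber\\
(\mathbf J_i,\mathbf K_i)=\frac k4\mean{\Sigma_i\Delta_i}.
\end{gather}
With $z$ normal to the orbital plane this yields
\begin{equation}
t_*^2=\frac{\sqrt3\,\bar\kappa N_z\sigma_z}{c},\qquad
r=r_z:=\frac{\sqrt3\,\mean{\Sigma_z\Delta_z}}{2N_z\sigma_z}.
\label{eq:z}
\end{equation}

\paragraph*{Three directions:}
Let $N^{-2}=\sum_iN_i^{-2}$ and $\sigma^{-2}=\sum_i\sigma_i^{-2}$. Take $\mathbf J=\sum_i(N/N_i)^2\mathbf J_i$ and $\mathbf K=\sum_i(\sigma/\sigma_i)^2\mathbf K_i$. Fields along different axes are orthogonal, so
\begin{equation}
t_*^2=\frac{\sqrt3\,\bar\kappa N\sigma}{c},\qquad
r=\sum_i r_i\,\frac{N\sigma}{N_i\sigma_i}.
\label{eq:tstar}
\end{equation}
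This $t_*$ is smaller than that of Eq.~\eqref{eq:z}.

\section{Ejecta configurations}
\label{sec:conf}

For reference we evaluate Eq.~\eqref{eq:tstar} at constant opacity when $f$ depends only on $\xi^2=\sum_iv_i^2/a_i^2$ and $\Omega=\{\xi<1\}$. By scaling, $N_i$ and $\sigma_i$ are proportional to $a_i$, and $r=r_x=r_y=r_z$.

\paragraph*{Uniform ellipsoid:}
Here $a_i=\sqrt5\,\sigma_i$ and $\mathbf J=\mathbf K/|\Omega|$, so $r=1$ and
\begin{equation}
t_*^2=\frac{6\kappa f\sigma^2}{c}=0.128\,\frac{\kappa M\sigma^2}{c\,\sigma_x\sigma_y\sigma_z}.
\label{eq:ell}
\end{equation}
For a ball with rms speed $v_{\rm ej}$ this gives $t_*=0.96\,t_{\rm peak}$. Thus $t_*$ extends the estimate~\eqref{eq:G} to arbitrary shapes.

\paragraph*{Gaussian ellipsoid:}
In the limit of a distant cutoff, the central column is $\Sigma_0=M/(2\pi\sigma_x\sigma_y)$. One finds $N_z=\Sigma_0/\sqrt3$, $\mean{\Sigma_z}=\Sigma_0/2$ and $\Delta_z=2\sigma_z/\sqrt\pi$. Hence $r=3/(2\sqrt\pi)=0.85$. The factor $0.128$ becomes $1/(2\pi)$, which raises $t_*$ by $11\%$.

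\section{Dynamics}
\label{sec:dyn}

\subsection{Mode weights}

\paragraph*{Result 1:}
Let $P_+$ and $P_-$ be the sums of $|\mu_n|$ over the positive and the negative $\mu_n$, respectively. Then
\begin{equation}
P_\pm\le\tfrac12(1\pm r)\,\tau_* .
\label{eq:P}
\end{equation}
In particular $\sum|\mu_n|\le\tau_*$, and for any heating history
\begin{equation}
|L-Q|\le\tau_*\sup_{\lambda>0}\lambda\,|L_\lambda-Q| .
\label{eq:anyQ}
\end{equation}

\paragraph*{Proof:}
Suppose $\nabla\cdot\mathbf X=h$, and let $u=A^{-1}h$. Then $\mean{h,u}=\int|\nabla u|^2/w$. Since $w\le\bar w$,
\[
\mean{h,u}=-\int\mathbf X\cdot\nabla u\le\|\mathbf X\|\,\mean{h,u}^{1/2}.
\]
This gives Thomson's principle,
\begin{equation}
\sum_n\frac{\mean{h,u_n}^2}{\lambda_n}=\mean{h,A^{-1}h}\le\|\mathbf X\|^2 .
\label{eq:Th}
\end{equation}
For any constant $a>0$,
\[
4a\,\nu_n=\mean{g+a,u_n}^2-\mean{g-a,u_n}^2 .
\]
The positive part of $4a\nu_n$ is at most the first square, and its negative part is at most the second. Apply Eq.~\eqref{eq:Th} to $\mathbf X=\mathbf J\pm a\mathbf K$:
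\[
P_\pm\le\frac{\|\mathbf J\pm a\mathbf K\|^2}{4a}.
\]
The choice $a=\|\mathbf J\|/\|\mathbf K\|$ gives Eq.~\eqref{eq:P}. Equation~\eqref{eq:anyQ} follows from $L-Q=\sum\mu_n\lambda_n(L_{\lambda_n}-Q)$. $\square$

\subsection{Mean delay}

Of the heat deposited at one instant, the fraction of $W$ still trapped after an interval $s$ is $\sum\nu_ne^{-\lambda_ns}$. The mean escape time in the variable $s$ is therefore
\begin{equation}
\bar\tau=\sum_n\mu_n=\mean{1,A^{-1}g}.
\end{equation}
We call $\bar t=\sqrt{2\bar\tau}$ the mean delay. Result 1 gives $\bar t\le t_*$ for all ejecta.

\paragraph*{Result 2:}
Let $\bar w=w$. For all $\chi,\chi'\in H^1_0(\Omega)$,
\begin{equation}
|\bar\tau-r\tau_*|\le\|\mathbf J+w^{-1}\nabla\chi\|\;\|\mathbf K+w^{-1}\nabla\chi'\| .
\label{eq:hyp}
\end{equation}
For constant $\kappa$ and $g=f/M$ there are two exact consequences.

i) For every density stratified on similar ellipsoids, $\bar t=\sqrt r\,t_*$, with $t_*$ and $r$ from Eq.~\eqref{eq:tstar}. In particular, every uniform ellipsoid attains $\bar t=t_*$.

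ii) Flatten any ejecta at fixed columns, $f\to\epsilon^{-1}f(v_x,v_y,v_z/\epsilon)$. As $\epsilon\to0$,
\begin{equation}
\bar t^{\,2}=\frac{3\kappa}{2c}\,\mean{\Sigma_z\Delta_z}\,[1+o(1)],
\label{eq:thin}
\end{equation}
where $\Delta_z\propto\epsilon$ refers to the flattened ejecta.

\paragraph*{Proof:}
Let $\mathcal G=\{w^{-1}\nabla\chi:\chi\in H^1_0\}$. We have $(\mathbf X,w^{-1}\nabla\chi)=-\mean{\nabla\cdot\mathbf X,\chi}$. Hence the orthogonal projections of $\mathbf J$ and $\mathbf K$ onto $\mathcal G$ are
\[
\mathbf J_0=-w^{-1}\nabla A^{-1}g,\qquad\mathbf K_0=-w^{-1}\nabla A^{-1}1 .
\]
Their product is $\bar\tau$, so
\[
r\tau_*-\bar\tau=(\mathbf J-\mathbf J_0,\mathbf K-\mathbf K_0).
\]
Equation~\eqref{eq:hyp} follows from the Cauchy--Schwarz inequality, since a projection is the nearest point of $\mathcal G$.

In case i), $\mathbf K=\sigma^2\sum_iv_i\mathbf e_i/\sigma_i^2$ is a constant multiple of $\xi\nabla\xi$. Thus $w\mathbf K$ is a multiple of the gradient of $\int_\xi^1w\,\xi'd\xi'$, which vanishes on $\partial\Omega$. So $\mathbf K\in\mathcal G$, and the right side of Eq.~\eqref{eq:hyp} can be made zero.

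In case ii), use $\mathbf J_z$ and $\mathbf K_z$. Flattening leaves $\|\mathbf J_z\|$ unchanged, and multiplies $\|\mathbf K_z\|$ and $r\tau_*$ by $\epsilon$. Take $\chi=0$ and $\chi'=\epsilon\,\eta(v_x,v_y,v_z/\epsilon)$ with $\eta\in C_c^\infty(\Omega)$. In terms of the unflattened ejecta, the square of the last factor of Eq.~\eqref{eq:hyp} is
\[
\epsilon^2\|\mathbf K_z+w^{-1}\mathbf e_z\partial_z\eta\|^2+\epsilon^4\|w^{-1}\nabla_{xy}\eta\|^2 .
\]
A vertical field orthogonal to all $w^{-1}\mathbf e_z\partial_z\eta$ is constant on almost every chord. The field $\mathbf K_z$ is orthogonal to every such field, because its mass-weighted mean on each chord is zero. It therefore lies in the closure of the fields $w^{-1}\mathbf e_z\partial_z\eta$, and the first norm can be made arbitrarily small. Hence $\bar\tau-r\tau_*=o(\epsilon)$, which is Eq.~\eqref{eq:thin}. $\square$

\paragraph*{Wedge model:}
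The crescent of Ref.~\cite{Kaw} has $f\propto v^{-2}$, half-thickness $\theta_{\rm ej}$, opening angle $\varphi_{\rm ej}$ and velocity range $\delta v$. Its columns are $\Sigma_z=M/(\varphi_{\rm ej}v\,\delta v)$, with $\Delta_z=2\theta_{\rm ej}v/3$. For small $\theta_{\rm ej}$, Eq.~\eqref{eq:thin} gives $\bar t=\sqrt2\,t_c$. Here $t_c^2=\kappa M\theta_{\rm ej}/(2c\,\varphi_{\rm ej}\delta v)$ is the random-walk estimate of that paper. We thus recover its scaling and fix the coefficient.

\subsection{Time-dependent opacity}

Rosseland opacities depend on density and temperature, and then there is no mode expansion. An integrated bound survives.

\paragraph*{Result 3:}
Let $w=w(\mathbf v,s)\le\bar w(\mathbf v)$ be arbitrary, with a positive lower bound. It may depend on the solution. Then
\begin{equation}
\int_0^sW^2ds'\le\tau_*^2\int_0^sQ^2ds' ,
\label{eq:L2}
\end{equation}
and the constant is optimal. For $Q\propto t^{-1.3}$ and $t\ge t_*$,
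\begin{equation}
\Big(\frac1s\int_0^sW^2ds'\Big)^{1/2}\le1.3\,\Big(\frac{t_*}{t}\Big)^{1.4}\int_0^tt'Q\,dt' .
\label{eq:L2b}
\end{equation}
The trapped fraction of the time-weighted heat is therefore small, in the rms sense, once $t\gg t_*$.

\paragraph*{Proof:}
Let $D=\int|\nabla U|^2/w$. As in Result 1, $\mean{g,U}\le\|\mathbf J\|D^{1/2}$ and $W\le\|\mathbf K\|D^{1/2}$. Multiply Eq.~\eqref{eq:U} by $U$ and integrate:
\[
\int_0^sD\le\int_0^sQ\,\mean{g,U}\le\|\mathbf J\|\Big(\int_0^sQ^2\Big)^{1/2}\Big(\int_0^sD\Big)^{1/2}.
\]
Thus $\int D\le\|\mathbf J\|^2\int Q^2$, which proves Eq.~\eqref{eq:L2}. A uniform ellipsoid with constant $Q$ has $W\to Q\tau_*$, so the constant cannot be lowered.

For the power law, write $Q\propto s^{-\gamma}$ with $\gamma=0.65$. Freeze $w$ along the actual solution, so that the equation is linear. Set $Q_1=Q(ys)$ with $0<y\le1$, and split the heating into $\min(Q,Q_1)$ and $(Q-Q_1)_+$.

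The square of the first part has integral at most $2\gamma ysQ_1^2/(2\gamma-1)$, and Eq.~\eqref{eq:L2} applies to it. By the maximum principle, the second part contributes to $W$ at most its total input, $\gamma ysQ_1/(1-\gamma)$. Divide by $\int_0^sQ\,ds'=sQ(s)/(1-\gamma)$. The resulting ratio is at most
\[
(1-\gamma)\sqrt{\frac{2\gamma}{2\gamma-1}}\;\frac{\tau_*}{s}\,y^{1/2-\gamma}+\gamma\,y^{1-\gamma}.
\]
For $y=(\tau_*/2s)^2$ this equals $1.297\,(\tau_*/s)^{0.7}$. $\square$

\section{Electromagnetic counterparts}
\label{sec:EM}

We return to a time-independent opacity and adopt $Q\propto t^{-1.3}=(2s)^{-\gamma}$, as in the peak estimates of Ref.~\cite{D}. Then $L_\lambda=Q\,\ell(\lambda s)$, where
\begin{equation}
\ell(x)=xe^{-x}\sum_{j\ge0}\frac{x^j}{j!\,(j+1-\gamma)} .
\label{eq:series}
\end{equation}
Define $\phi=x(\ell-1)$ and $\psi=x(\phi-\gamma)$. Appendix~\ref{sec:acc} proves that, for all $x>0$,
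\begin{equation}
-0.103<\phi<1.37,\qquad-0.353<\psi<2.70 .
\label{eq:const}
\end{equation}

\subsection{Macronovae}

\paragraph*{Result 4:}
Let $C_\pm=0.74\pm0.63\,r$ and $C_p=2.35-1.80\,r$. For ejecta of any shape and density:

i) At all times,
\begin{equation}
1-C_-\frac{t_*^2}{t^2}\le\frac{L(t)}{Q(t)}\le1+C_+\frac{t_*^2}{t^2}.
\label{eq:main}
\end{equation}

ii) $L$ decreases strictly for $t>\sqrt{C_p}\,t_*$. Every bolometric maximum therefore occurs by $1.54\,t_*$, and by $0.75\,t_*$ if $r=1$.

iii) At $t_1=1.6\sqrt{C_-}\,t_*$,
\begin{equation}
L(t_1)\ge0.33\,C_-^{-0.65}\,Q(t_*).
\label{eq:floor}
\end{equation}
The coefficient is at least $0.40$, and exceeds $1.38$ if $r=1$.

iv) As $t\to\infty$, $L/Q=1+\gamma\,\bar t^{\,2}/t^2+o(t^{-2})$.

\paragraph*{Proof:}
Equation~\eqref{eq:L} and $\sum\nu_n=1$ give
\begin{equation}
\frac LQ-1=\frac1s\sum_n\mu_n\,\phi(\lambda_ns).
\label{eq:id1}
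\end{equation}
By Eq.~\eqref{eq:const} the sum lies between $-(0.103P_++1.37P_-)$ and $1.37P_++0.103P_-$. Inserting Eq.~\eqref{eq:P} and rounding outward proves i).

The one-zone equation reads $s\,dL_\lambda/ds=-Q\,\phi(\lambda s)$. Since $\phi$ is bounded and $\sum|\nu_n|<\infty$, we may differentiate Eq.~\eqref{eq:L} term by term. With $\phi=\gamma+\psi/x$,
\begin{equation}
\frac sQ\frac{dL}{ds}=-\gamma-\frac1s\sum_n\mu_n\,\psi(\lambda_ns).
\label{eq:id2}
\end{equation}
The right side is at most $-\gamma+(0.353P_++2.70P_-)/s$. By Eq.~\eqref{eq:P} it is negative when $s/\tau_*>(3.053-2.347\,r)/1.3$. This proves ii).

Statement iii) is the lower bound of i) evaluated at $t_1$. Statement iv) follows from Eq.~\eqref{eq:id1} by dominated convergence, because $\phi\to\gamma$. $\square$

For example, at $t\ge2t_*$ the luminosity lies between $0.81\,Q$ and $1.35\,Q$, whatever the geometry. This bounds the geometric error of an ejecta mass inferred from such data.

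\paragraph*{Optimality:}
For $r=1$ the constants are nearly the best possible. Consider a uniformly heated ball, with $\bar w=w$, $\mathbf K=\mathbf v/3$ and $\mathbf J=\mathbf K/|\Omega|$. Let $w$ tend to zero in the interior and concentrate in a thin skin with fixed $\int w\,dv$. As in Result 2, $\mathbf K\in\mathcal G$ and $\bar\tau=\tau_*$.

The $\nu_n$ now form a probability distribution. Under it, $1/\lambda_n$ has the same mean and variance as the function $A^{-1}1=\frac13\int_v^{v_{\max}}w\,v'dv'$ has over $\Omega$. This function tends boundedly to a constant in the interior. The weights therefore concentrate at $\lambda=1/\tau_*$, and $L$ and $dL/ds$ tend to those of a single zone.

For that zone $\phi$ reaches $1.366$ and $-0.102$ (Table~\ref{tab:c}), against our constants $1.37$ and $-0.11$. Its maximum occurs where $\ell=1$, at $x\simeq0.50$. This is $t=0.71\,t_*$, against our bound $\sqrt{0.55}\,t_*\simeq0.742\,t_*$.

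The upper bound is also nearly attained at constant opacity. A uniform ball has $\lambda_n=n^2\lambda_1$ and $\mu_n=90\,\tau_*/(\pi n)^4$. At $\lambda_1s=3.14$, the first mode has $\phi=1.366$ and all others have $\phi>\gamma$. Equation~\eqref{eq:id1} then gives $L/Q-1>1.31\,t_*^2/t^2$.

\subsection{Viewing angle}

Let $\partial\Omega$ be smooth and convex. An observer's isotropic-equivalent luminosity $L_{\rm obs}$ is the surface flux integrated with a weight $0\le b\le B$. The Eddington law used in Ref.~\cite{BK} gives $b=\zeta(3\zeta+2)$ on the visible side, where $\zeta$ is the cosine of the angle to the normal. In that case $B=5$.

Let $H$ solve $\nabla\cdot(w^{-1}\nabla H)=0$ with boundary value $b$, and let $\beta=\mean{H,g}$ be the steady-state projection factor.

\paragraph*{Result 5:}
At all times,
\begin{equation}
-0.74\,B\,\frac{t_*^2}{t^2}\le\frac{L_{\rm obs}}{Q}-\beta\le1.37\,B\,\frac{t_*^2}{t^2},
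\end{equation}
and $L_{\rm obs}$ decreases for $t>1.54\sqrt{B/\beta}\;t_*$.

\paragraph*{Proof:}
Green's identity gives $L_{\rm obs}=\beta Q-d\mean{H,U}/ds$. So Eq.~\eqref{eq:L} holds with $\nu_n=\mean{H,u_n}\mean{u_n,g}$, and these weights sum to $\beta$.

The maximum principle gives $0\le H\le B$ and shows that $A^{-1}$ preserves positivity. Hence $\mean{H,A^{-1}H}\le B^2\mean{1,A^{-1}1}$. The Cauchy--Schwarz inequality and Eq.~\eqref{eq:Th} now give $P_++P_-\le B\tau_*$. Moreover, $P_+-P_-=\mean{H,A^{-1}g}\ge0$.

Insert these two inequalities into Eqs.~\eqref{eq:id1} and~\eqref{eq:id2}, whose constant terms $1$ and $\gamma$ become $\beta$ and $\gamma\beta$. $\square$

\subsection{Effect of the mass-ratio}

\paragraph*{General behavior:}
Equation~\eqref{eq:z} shows that the delay can grow with $q$ only as far as $N_z\sigma_z$ does. If the ejecta thin out at a fixed face-on distribution, the latest possible peak moves earlier as $\sigma_z^{1/2}$. The guaranteed luminosity~\eqref{eq:floor} rises as $\sigma_z^{-0.65}$.

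Equation~\eqref{eq:G} bounds the delay in neither direction. Consider the exact result~\eqref{eq:ell} at fixed mass and rms speed. It tends to zero as $\sigma_z\to0$. It diverges if the whole cloud contracts in velocity space around a nonzero bulk velocity. Tidal tails show both trends, since they are thin and one-sided.

\paragraph*{The MS1b sequence:}
Reference~\cite{D} tabulates velocity moments but no column densities. An illustration therefore needs an assumed shape. We use a uniform spheroid with
\[
\sigma_z=\mean{|v|}_z,\qquad
\sigma_x^2=\sigma_y^2=\tfrac12\big(\mean{|v|}_\rho^2-v_\rho^2\big),
\]
in the notation of that paper, where $v_\rho$ is the bulk velocity. We also take its opacity, $\kappa=10\,{\rm cm^2\,g^{-1}}$, and its heating rate,
\[
Q=2.5\times10^{40}\,\frac{M}{10^{-2}M_\odot}\Big(\frac{t}{4.9\,{\rm d}}\Big)^{-1.3}{\rm erg\,s^{-1}}.
\]

\begin{table}[t]
\caption{MS1b sequence. Masses are in $10^{-2}M_\odot$, velocities in $c$, times in days and luminosities in $10^{40}$\,erg/s. The ejecta data, $t_{\rm peak}$ and $L_{\rm peak}$ are from Ref.~\cite{D}. The time $t_*$ is from Eq.~\eqref{eq:ell}.}
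\label{tab:q}
\begin{tabular}{c|ccc|cc|cc}
$q$&$M$&$\sigma_x$&$\sigma_z$&$t_{\rm peak}$&$t_*$&$L_{\rm peak}$&$Q(t_*)$\\\hline
1.00&0.23&0.089&0.06&2.0&1.9&1.9&2.0\\
1.25&0.48&0.103&0.11&2.5&2.4&2.9&3.0\\
1.50&2.6&0.081&0.04&6.1&6.4&5.0&4.6\\
1.75&4.9&0.074&0.03&8.2&8.8&6.3&5.8\\
2.06&6.5&0.088&0.02&9.4&7.6&7.0&9.2\\\hline
\end{tabular}
\end{table}

Table~\ref{tab:q} shows that the spherical estimate is close to $t_*$ up to $q=1.75$. At large $q$ this agreement involves a cancellation, because flattening shortens the delay while one-sidedness lengthens it.

At $q=2.06$ the delay has stopped growing, although the mass has not. The apparent decrease is within the rounding of $\sigma_z$. Between $q=1$ and $q=2.06$, the time scale grows by a factor $4.1$ instead of $4.7$, and the luminosity scale by $4.5$ instead of $3.7$.

For the $q=2.06$ spheroid, Result 4 guarantees a declining light curve after $5.7$\,d. It also guarantees $L>1.2\times10^{41}$\,erg/s at $4.0$\,d, which is above the quoted $L_{\rm peak}$. A Gaussian profile changes these values to $7.8$\,d and $L>7\times10^{40}$\,erg/s at $6.2$\,d, and leaves the ratios between mass-ratios unchanged.

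These numbers are only illustrative. The published moments were measured on coordinate planes shortly after merger, and later heating can thicken the ejecta. With a homologous snapshot, Eq.~\eqref{eq:tstar} needs no assumed shape.

\section{Summary}
\label{sec:sum}

\paragraph*{Light curves:}
Two numbers, $t_*$ and $r$, give a pointwise enclosure of the bolometric light curve, a latest time for its peak and a guaranteed luminosity. These hold for every density distribution, and the constants are nearly optimal for $r=1$.

\paragraph*{Diffusion time:}
The mean delay never exceeds $t_*$, with equality for all uniform ellipsoids. It is known exactly for ellipsoidal stratification and in the thin limit.

\paragraph*{Mass-ratio:}
For tidal tails, the relevant quantity is column density times vertical velocity dispersion. A larger $q$ can keep brightening the macronova without delaying it further.

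\paragraph*{Limitations:}
The results are theorems about Eq.~\eqref{eq:U}. They omit relativistic corrections and the finite thickness of the photosphere. For constant opacity the typical optical depth at $t_*$ is $\kappa N/t_*^2=c/(\sqrt3\,\sigma)$. This is about $30$ for the $q=2.06$ ejecta, so the model is best suited to large $q$.

The enclosure is weak for $t\ll t_*$, and we have no lower bound on the peak time. Individual bands can peak later than the bolometric curve, and predicting them still requires radiative transfer. Ejecta masses are an input to our analysis.

\appendix
\section{Accuracy}
\label{sec:acc}

We prove Eq.~\eqref{eq:const}. The one-zone equation gives $x\ell'=\gamma\ell-\phi$. It follows that both $y=\phi$ and $y=\psi$ satisfy $y(0)=0$ and
\begin{equation}
xy'=(p-x)(y-h),\qquad h(x)=\frac{dx}{x-p}.
\end{equation}
The constants are $(p,d)=(1+\gamma,\gamma)$ for $\phi$, and $(p,d)=(2+\gamma,\gamma(1+\gamma))$ for $\psi$.

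The function $h$ is negative and decreasing on $(0,p)$, and positive and decreasing on $(p,\infty)$. Wherever $y=h$ we have $y'=0$, so $(y-h)'>0$. On each interval, $y-h$ can therefore change sign only once, from negative to positive. Consequently $y$ first falls and then rises on $(0,p)$. On $(p,\infty)$ it first rises and then falls, and it stays above $h>0$ while falling. At a turning point $y=h$. Two conclusions follow:
\begin{itemize}
\item If $y(x_a)>h(x_a)$ for some $x_a<p$, then $y>h(x_a)$ everywhere.
\item If $y(x_b)<h(x_b)$ for some $x_b>p$, then $y<h(x_b)$ everywhere.
\end{itemize}

\begin{table}[h]
\caption{The four evaluations that certify Eq.~\eqref{eq:const}, for $\gamma=0.65$.}
\label{tab:c}
\begin{tabular}{c|cccc}
$y$&$x$&$\ell(x)$&$y(x)$&$h(x)$\\\hline
$\phi$&0.225&0.54532&$-0.1023$&$-0.1026$\\
$\phi$&3.14&1.43502&$1.366$&$1.3698$\\
$\psi$&0.655&1.17366&$-0.3512$&$-0.3521$\\
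$\psi$&4.4&1.28528&$2.663$&$2.697$\\\hline
\end{tabular}
\end{table}

Table~\ref{tab:c} supplies the four points. The series~\eqref{eq:series} has positive terms with successive ratios below $x/(j+1)$, so twenty terms fix all the digits shown. This proves Eq.~\eqref{eq:const}.

Finally, $\phi(4.4)=1.255$ exceeds the corresponding $h(4.4)=1.04$. Hence $\phi>h>\gamma$ for all $x\ge4.4$, as used for the uniform ball.

\end{document}
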